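\documentclass[11pt]{amsart}
\usepackage{enumerate,geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\let\epsilon\varepsilon
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hilb}{\mathcal{H}}
\newcommand{\ub}{\mathrm{ub}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\la}{\lambda}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Norms of the Kunze--Stein representations]{Norms of the Kunze--Stein representations of $\SL(2,\R)$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Astengo, Cowling and Di Blasio proved that each Kunze--Stein representation of $\SL(2,\R)$ has the least norm in its similarity class, and found the order of magnitude of this norm.
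We give a simpler proof of their theorem, in which minimality, strict minimality and the sharp estimate are all read off from one $2\times2$ matrix.
\end{abstract}

\maketitle

\section{Introduction}

We first state the theorem to be proved.
All representations below are strongly continuous and act on Hilbert spaces.
The \emph{norm} of a representation $\pi$ of a group $G$ on $\Hilb_\pi$ is
\[
\|\pi\|_{\ub}=\sup_{x\in G}\|\pi(x)\|_{\op},
\]
and $\pi$ is \emph{uniformly bounded} when this is finite.
Two representations $\pi$ and $\sigma$ are \emph{similar} if $\sigma(\cdot)=T\pi(\cdot)T^{-1}$ for some bounded invertible operator $T:\Hilb_\pi\to\Hilb_\sigma$, and \emph{unitarily equivalent} if $T$ may be chosen unitary.
A similarity can change the norm, so one may ask which member of a similarity class has the smallest norm.

L.~Ehrenpreis and F.~Mautner \cite{EM} discovered that $\SL(2,\R)$ has uniformly bounded representations that are not similar to unitary ones.
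They belong to the principal series $\pi_{\la,\epsilon}$, with $|\Re\la|<\half$ and $\epsilon\in\{0,1\}$.
In the version due to R.A.~Kunze and E.M.~Stein \cite{KS}, $\pi_{\la,\epsilon}$ acts on the homogeneous Sobolev space $\Hilb_\alpha$ of order $\alpha=\Re\la$ on the line.
Giving weights $a,b>0$ to the positive and negative frequencies produces an equivalent norm, and we write $\pi_{\la,\epsilon,a,b}$ for the renormed representation; the formulae are in Section~3.
The following result is due to F.~Astengo, M.G.~Cowling and B.~Di Blasio \cite[Theorem~1.1]{ACD}.

\begin{theorem}\label{thm:main}
Let $|\Re\la|<\half$ and $\epsilon\in\{0,1\}$, and let $\sigma$ be a uniformly bounded representation of $\SL(2,\R)$ in the similarity class of $\pi_{\la,\epsilon}$.
\begin{enumerate}[\upshape(i)]
\item The space $\Hilb_\sigma$ carries an equivalent Hilbert norm for which the lower triangular matrices act unitarily and the renormed representation $\tau$ satisfies $\|\tau\|_{\ub}\le\|\sigma\|_{\ub}$.
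\item For some $a,b>0$, the representations $\tau$ and $\pi_{\la,\epsilon,a,b}$ are unitarily equivalent, and so have the same norm.
\item For all $a,b>0$,
\[
\|\pi_{\la,\epsilon,a,b}\|_{\ub}\ge\|\pi_{\la,\epsilon}\|_{\ub},
\]
and the inequality is strict if $a\ne b$ and $(\la,\epsilon)\ne(0,1)$.
\item If $|\Im\la|\ge1$, then
\[
\|\pi_{\la,\epsilon}\|_{\ub}\simeq\frac{(1+|\Im\la|)^{|\Re\la|}}{\half-|\Re\la|}.
\]
\end{enumerate}
\end{theorem}

Here and below, $A\simeq B$ means that $A/B$ lies between two positive absolute constants.

We turn to earlier work and its relation to our proof.
Part (i) rests on the averaging argument by which M.M.~Day \cite{Day} and J.~Dixmier \cite{Dix} unitarised the uniformly bounded representations of amenable groups.
Kunze and Stein observed that the norm of $\pi_{\la,\epsilon}$ is that of a single operator $\pi_{\la,\epsilon}(w)$, where $w$ is the Weyl element, and this operator is studied in \cite{ACD} by means of the Mellin transform.
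We keep these three ideas.
The theorem was later compared with bounds for multipliers of the Fourier algebra in \cite{ACD2}, and V.~Losert \cite{Los} has described its analogue for the universal covering group, where the best ratio $b/a$ need not be~$1$.

Most of the work in \cite{ACD} goes into (iii) and (iv).
There, functions are split into even and odd parts, which are not orthogonal when $a\ne b$, and four quotients of gamma functions result.
Strictness is obtained from a perturbation lemma in $L^2\oplus L^2$, whose hypothesis is checked case by case.
This hypothesis fails at the unitary parameters, which need a second argument based on irreducibility.
Finally, each of the four quotients needs an upper and a lower estimate.

We split by the sign of the frequency instead, which is an orthogonal decomposition for all $a$ and $b$.
Up to unitary factors, $\pi_{\la,\epsilon,a,b}(w)$ then becomes multiplication by
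\[
\gamma(u)\begin{pmatrix}p(u)&\mu c\\ \mu^{-1}c&p(u)\end{pmatrix},
\qquad \mu=(a/b)^{1/2},
\]
where $\gamma$ and $p$ are explicit functions on $\R$, and $c$ is $\cos\pi\la$ if $\epsilon=0$ and $\sin\pi\la$ if $\epsilon=1$.
The eigenvalues of this matrix do not depend on $\mu$, and it is normal only when $\mu=1$ or $c=0$.
So (iii) comes down to the familiar fact that the norm of a nonnormal $2\times2$ matrix exceeds its spectral radius.
One identity covers all parameters, and no irreducibility theorem is used anywhere.
For (iv), the spectral radius is comparable to a product of two elementary factors that peak at the same point, which gives the upper and lower bounds together.

The matrix formula itself is classical.
It is a form of the local functional equation of H.~Jacquet and R.P.~Langlands \cite[\S5]{JL}, and for $\epsilon=0$ the same coefficients appear in Y.~Motohashi's treatment of the Kirillov model \cite[\S6.4]{Mot}.
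We derive it directly from Euler's integral.

Section~2 contains the averaging lemma and some classical analysis, Section~3 defines the representations, and Section~4 proves Theorem~\ref{thm:main}.

\section{Background}

Every solvable group $P$ has a right invariant mean, that is, a positive linear functional $m$ on $\ell^\infty(P)$ that is invariant under right translations and satisfies $m(1)=1$; see \cite[\S1.2]{Gre}.
The next argument is the same as in \cite[Lemma~2.1]{ACD}.

\begin{lemma}\label{lem:average}
Let $\sigma$ be a uniformly bounded representation of a group $G$, and let $P$ be a solvable subgroup.
Then $\Hilb_\sigma$ has an equivalent $P$-invariant Hilbert norm $\|\cdot\|_P$ such that $\|\sigma(x)\xi\|_P\le\|\sigma\|_{\ub}\|\xi\|_P$ for all $x\in G$ and $\xi\in\Hilb_\sigma$.
\end{lemma}

\begin{proof}
The form $\langle\xi,\eta\rangle_P=m\bigl(h\mapsto\langle\sigma(h)\xi,\sigma(h)\eta\rangle\bigr)$ is $P$-invariant.
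Write $C=\|\sigma\|_{\ub}$.
For $h\in P$ and $x\in G$,
\[
C^{-1}\|\xi\|\le\|\sigma(h)\xi\|\le C\|\xi\|,
\qquad
\|\sigma(h)\sigma(x)\xi\|=\|\sigma(hxh^{-1})\sigma(h)\xi\|\le C\|\sigma(h)\xi\|.
\]
Square these inequalities and apply $m$.
\end{proof}

The gamma function has no zeros and satisfies the reflection formula $\Gamma(z)\Gamma(1-z)=\pi/\sin\pi z$.
Stirling's formula \cite[(5.11.9)]{DLMF} states that
\begin{equation}\label{eq:stirling}
|\Gamma(x+iy)|=\sqrt{2\pi}\,|y|^{x-1/2}e^{-\pi|y|/2}\,(1+o(1))
\qquad\text{as }|y|\to\infty,
\end{equation}
uniformly for $x$ in bounded intervals.
By \eqref{eq:stirling} and compactness, $|\Gamma(1+x+iy)|\simeq(1+|y|)^{x+1/2}e^{-\pi|y|/2}$ for $0\le x\le1$ and all real $y$.
Dividing by $|x+iy|$ gives the following bound, which is also used in \cite{ACD}:
\begin{equation}\label{eq:gamma}
|\Gamma(x+iy)|\simeq\frac{(1+|y|)^{x+1/2}}{x+|y|}\,e^{-\pi|y|/2}
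\qquad\forall x\in(0,1)\quad\forall y\in\R.
\end{equation}

Our Fourier transform is $\hat f(r)=\int_\R f(t)e^{-itr}\,dt$.
We need one standard formula for its Mellin transform.

\begin{lemma}\label{lem:euler}
If $f\in C_c^\infty(\R\setminus\{0\})$, $\Re z>0$ and $\kappa=\pm1$, then
\[
\int_0^\infty\hat f(\kappa r)\,r^{z-1}\,dr
=\Gamma(z)\int_\R f(t)\,|t|^{-z}e^{-i\pi\kappa\sgn(t)z/2}\,dt .
\]
\end{lemma}

\begin{proof}
Insert a factor $e^{-\delta r}$, where $\delta>0$, in the first integral.
By Fubini's theorem and Euler's integral, the result is $\Gamma(z)\int_\R f(t)(\delta+i\kappa t)^{-z}\,dt$, with the principal branch of the power.
Let $\delta\to0$, using dominated convergence on both sides.
\end{proof}

\section{The group $\SL(2,\R)$}

From now on $G=\SL(2,\R)$, $\epsilon\in\{0,1\}$, and $\la=\alpha+i\beta$, where $|\alpha|<\half$ and $\beta\in\R$.
Let $P$ be the solvable subgroup of all matrices $h_{s,v}$, with $s\ne0$ and $v\in\R$, and let $w$ be the Weyl element:
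\[
h_{s,v}=\begin{pmatrix}s&0\\ v&s^{-1}\end{pmatrix},
\qquad
w=\begin{pmatrix}0&-1\\ 1&0\end{pmatrix}.
\]
The Bruhat decomposition is $G=P\sqcup PwP$.
An element $x=(x_{jk})$ of $G$ acts on functions on the line by
\begin{equation}\label{eq:action}
\pi_{\la,\epsilon}(x)f(t)=\sgn^\epsilon(x_{12}t+x_{22})\,|x_{12}t+x_{22}|^{2\la-1}
f\Bigl(\frac{x_{11}t+x_{21}}{x_{12}t+x_{22}}\Bigr).
\end{equation}
These are the coordinates of \cite{KS}.
The formula in \cite{ACD} differs by the automorphism $x\mapsto JxJ$, where $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, which changes no norms and exchanges the two triangular subgroups.
In those coordinates $P$ becomes the upper triangular group, which is the one used in the proofs there.

For $a,b>0$, let $\Hilb_{\alpha,a,b}$ be the completion of $C_c^\infty(\R)$ in the norm given by
\[
\|f\|_{\alpha,a,b}^2=a\int_0^\infty|\hat f(r)|^2r^{2\alpha}\,dr+b\int_0^\infty|\hat f(-r)|^2r^{2\alpha}\,dr,
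\]
and put $\Hilb_\alpha=\Hilb_{\alpha,1,1}$.
The Fourier transform identifies $\Hilb_\alpha$ with $L^2(\R,|r|^{2\alpha}dr)$.
We write $\pi_{\la,\epsilon,a,b}$ for the action \eqref{eq:action} on $\Hilb_{\alpha,a,b}$, and $\pi_{\la,\epsilon}$ when $a=b=1$.
Since
\begin{equation}\label{eq:P}
(\pi_{\la,\epsilon}(h_{s,v})f)^{\wedge}(r)=\sgn^\epsilon(s)\,|s|^{-1-2\la}e^{ivr/s}\hat f(r/s^2),
\end{equation}
the group $P$ acts unitarily on every $\Hilb_{\alpha,a,b}$.
The operator
\begin{equation}\label{eq:w}
\pi_{\la,\epsilon}(w)f(t)=\sgn^\epsilon(-t)\,|t|^{2\la-1}f(-1/t)
\end{equation}
has square $\pm I$, so its norm is at least $1$.
The Bruhat decomposition therefore gives
\begin{equation}\label{eq:bruhat}
\|\pi_{\la,\epsilon,a,b}\|_{\ub}=\|\pi_{\la,\epsilon,a,b}(w)\|_{\op}.
\end{equation}

We shall compute this norm on $C_c^\infty(\R\setminus\{0\})$, which is invariant under \eqref{eq:w} and dense in $\Hilb_\alpha$.
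To check density, take $f,\phi\in C_c^\infty(\R)$ with $\phi=1$ near $0$.
The functions $f(\delta\,\cdot)\phi$, where $0<\delta\le1$, are bounded in $C_c^\infty(\R)$, so by scaling
\[
\|f\phi(\cdot/\delta)\|_{\Hilb_\alpha}=\delta^{1/2-\alpha}\|f(\delta\,\cdot)\phi\|_{\Hilb_\alpha}\to0
\qquad\text{as }\delta\to0.
\]
Thus $f$ is the limit of the functions $f-f\phi(\cdot/\delta)$, which vanish near $0$.

The statement of Theorem~\ref{thm:main} presupposes that \eqref{eq:action} defines a representation on $\Hilb_\alpha$, as was shown in \cite{KS}.
This also follows from our computation.
Indeed, we shall see that \eqref{eq:w} is bounded, so the operators \eqref{eq:action} have uniformly bounded extensions.
The group law holds on test functions vanishing near a suitable finite set, and these are dense by the argument just given.
Strong continuity holds because $\pi_{\la,\epsilon}(x)f\to f$ in $C_c^\infty(\R)$ as $x$ tends to the identity, for every test function $f$.

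\section{Uniformly bounded representations}

Lemma~\ref{lem:average} proves Theorem~\ref{thm:main}(i).
The next lemma proves (ii).

\begin{lemma}\label{lem:weights}
If $\tau$ is similar to $\pi_{\la,\epsilon}$ and unitary on $P$, then $\tau$ is unitarily equivalent to $\pi_{\la,\epsilon,a,b}$ for some $a,b>0$.
\end{lemma}

\begin{proof}
Let $T:\Hilb_\alpha\to\Hilb_\tau$ implement the similarity.
Both representations are unitary on $P$, so $T^*T$ commutes with $\pi_{\la,\epsilon}(P)$.
Regard $T^*T$ as an operator on $L^2(\R,|r|^{2\alpha}dr)$.
By \eqref{eq:P}, it commutes with multiplication by every character $e^{ivr}$, and hence is itself multiplication by a bounded function.
It also commutes with positive dilations, so this function is almost everywhere equal to a constant $a$ on $(0,\infty)$ and a constant $b$ on $(-\infty,0)$.
As $T^*T$ is positive and invertible, $a,b>0$.
Now $\|Tf\|=\|f\|_{\alpha,a,b}$, that is, $T$ is unitary from $\Hilb_{\alpha,a,b}$ onto $\Hilb_\tau$.
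\end{proof}

It remains to study the operator \eqref{eq:w}.
For a test function $f$ and $\kappa=\pm1$, define
\[
M_\kappa f(u)=\int_0^\infty\hat f(\kappa r)\,r^{\la-1/2+iu}\,dr
\qquad\forall u\in\R.
\]
By the substitution $r=e^s$ and Plancherel's theorem, the map
\begin{equation}\label{eq:U}
f\mapsto(2\pi)^{-1/2}\bigl(\sqrt a\,M_1f,\ \sqrt b\,M_{-1}f\bigr)
\end{equation}
extends to a unitary operator from $\Hilb_{\alpha,a,b}$ onto $L^2(\R;\C^2)$.
Put
\[
\begin{gathered}
\gamma(u)=\frac1\pi\,\Gamma(\half+\la+iu)\,\Gamma(\half-\la+iu),\\
p(u)=\sin\pi(\tfrac\epsilon2-iu),
\qquad
c=\cos\pi(\tfrac\epsilon2-\la).
\end{gathered}
\]
Since $|\alpha|<\half$, the function $\gamma$ is continuous and never zero, and $c=0$ only if $(\la,\epsilon)=(0,1)$.

\begin{lemma}\label{lem:weyl}
Let $f\in C_c^\infty(\R\setminus\{0\})$ and $g=\pi_{\la,\epsilon}(w)f$.
Then, for $\kappa=\pm1$,
\[
M_\kappa g(u)=(i\kappa)^\epsilon\,\gamma(u)\bigl[p(u)\,M_\kappa f(-u)+c\,M_{-\kappa}f(-u)\bigr]
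\qquad\forall u\in\R.
\]
\end{lemma}

\begin{proof}
Write $z=\half+\la+iu$, $z'=\half+\la-iu$ and $\eta=\kappa\sgn(t)$, and note that $\sgn^\epsilon(t)=(i\kappa)^\epsilon e^{-i\pi\eta\epsilon/2}$.
Apply Lemma~\ref{lem:euler} to $g$ and replace $t$ by $-1/t$.
This gives
\begin{equation}\label{eq:Mg}
M_\kappa g(u)=(i\kappa)^\epsilon\,\Gamma(z)\int_\R f(t)\,|t|^{-z'}e^{i\pi\eta(z-\epsilon)/2}\,dt .
\end{equation}
As $\eta=\pm1$, the addition formula for the sine shows that
\[
\sin(2y)\,e^{i\eta x}=\sin(y-x)\,e^{-i\eta y}+\sin(y+x)\,e^{i\eta y}
\qquad\forall x,y\in\C.
\]
With $x=\pi(z-\epsilon)/2$ and $y=\pi z'/2$, this reads
\[
\sin(\pi z')\,e^{i\pi\eta(z-\epsilon)/2}=p(u)\,e^{-i\pi\eta z'/2}+c\,e^{i\pi\eta z'/2}.
\]
Substitute into \eqref{eq:Mg} and apply Lemma~\ref{lem:euler} to $f$ at $z'$, to obtain
\[
M_\kappa g(u)=\frac{(i\kappa)^\epsilon\,\Gamma(z)}{\Gamma(z')\sin\pi z'}\bigl[p(u)\,M_\kappa f(-u)+c\,M_{-\kappa}f(-u)\bigr].
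\]
Finally, $\Gamma(z)/(\Gamma(z')\sin\pi z')=\Gamma(z)\Gamma(1-z')/\pi=\gamma(u)$.
\end{proof}

Let $\mu=(a/b)^{1/2}$.
In the coordinates \eqref{eq:U}, Lemma~\ref{lem:weyl} says that $\pi_{\la,\epsilon,a,b}(w)$ is the reflection $u\mapsto-u$, followed by multiplication by the continuous matrix function
\[
W_\mu(u)=\gamma(u)\begin{pmatrix}p(u)&\mu c\\ \mu^{-1}c&p(u)\end{pmatrix},
\]
and then by $\operatorname{diag}(i^\epsilon,(-i)^\epsilon)$.
The first and last operations are unitary, so \eqref{eq:bruhat} becomes
\begin{equation}\label{eq:norm}
\|\pi_{\la,\epsilon,a,b}\|_{\ub}=\sup_{u\in\R}\|W_\mu(u)\|_{\op}.
\end{equation}
The matrix $W_1(u)$ has the orthogonal eigenvectors $(1,\pm1)$, so its norm is
\[
\rho(u)=|\gamma(u)|\max_\pm|p(u)\pm c| .
\]

\begin{lemma}\label{lem:max}
The function $\rho$ attains its supremum at some $u_0\in\R$.
In particular, $\|\pi_{\la,\epsilon}\|_{\ub}=\rho(u_0)<\infty$.
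\end{lemma}

\begin{proof}
As $|u|\to\infty$, we have $|p(u)\pm c|\sim\half e^{\pi|u|}$, while $|\gamma(u)|\sim2e^{-\pi|u|}$ by \eqref{eq:stirling}.
Hence $\rho(u)\to1$.
Moreover, $\gamma(0)=1/\cos\pi\la$ and $|p(0)^2-c^2|=|\cos\pi\la|^2$, so $\rho(0)\ge1$.
Since $\rho$ is continuous, it has a maximum.
\end{proof}

Part (iii) of the theorem now follows, with an explicit gap.

\begin{corollary}\label{cor:strict}
For all $a,b>0$,
\[
\|\pi_{\la,\epsilon,a,b}\|_{\ub}^2\ge\|\pi_{\la,\epsilon}\|_{\ub}^2+\frac{(a-b)^2}{ab}\,|c\,\gamma(u_0)|^2 .
\]
The last term is positive if $a\ne b$ and $(\la,\epsilon)\ne(0,1)$.
\end{corollary}

\begin{proof}
Write $p=p(u_0)$.
Multiplying $W_\mu(u_0)$ on the left by the row vector $(\mu,\pm1)$ gives $\gamma(u_0)\,(\mu p\pm\mu^{-1}c,\ \mu^2c\pm p)$, and expanding the squares shows that
\[
|\mu p\pm\mu^{-1}c|^2+|\mu^2c\pm p|^2=(\mu^2+1)\bigl(|p\pm c|^2+(\mu-\mu^{-1})^2|c|^2\bigr).
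\]
Choosing the sign that maximises $|p\pm c|$, we get
\[
\|W_\mu(u_0)\|_{\op}^2\ge\rho(u_0)^2+(\mu-\mu^{-1})^2|c\,\gamma(u_0)|^2 .
\]
Now use \eqref{eq:norm}, Lemma~\ref{lem:max} and the equality $(\mu-\mu^{-1})^2=(a-b)^2/(ab)$.
\end{proof}

Our last step is part (iv).

\begin{corollary}\label{cor:size}
If $|\beta|\ge1$, then
\[
\|\pi_{\la,\epsilon}\|_{\ub}\simeq\frac{(1+|\beta|)^{|\alpha|}}{\half-|\alpha|}.
\]
\end{corollary}

\begin{proof}
Replacing $\la$ by $-\la$ leaves $\gamma$ and $p$ unchanged and at most changes the sign of $c$.
It therefore leaves $\rho$ unchanged, and we may assume that $\alpha\ge0$.
Put
\[
L=\max\{|u|,|\beta|\}=\half\bigl(|u+\beta|+|u-\beta|\bigr).
\]
The moduli of $\sin(x+iy)$ and $\cos(x+iy)$ lie between $\sinh|y|$ and $\cosh y$, so
\[
\sinh\pi L\le\max\{|p(u)|,|c|\}\le\max_\pm|p(u)\pm c|\le2\cosh\pi L .
\]
As $L\ge1$, it follows that $\max_\pm|p(u)\pm c|\simeq e^{\pi L}$.
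Next apply \eqref{eq:gamma} to both factors of $\gamma(u)$.
The two exponentials multiply to $e^{-\pi L}$, and $\half+\alpha+|u+\beta|\simeq1+|u+\beta|$.
Hence
\[
\rho(u)\simeq\Bigl(\frac{1+|u+\beta|}{1+|u-\beta|}\Bigr)^{\alpha}\cdot\frac{1+|u-\beta|}{\half-\alpha+|u-\beta|}
\qquad\forall u\in\R.
\]
Both factors on the right are greatest at $u=\beta$: the first because $1+|u+\beta|\le(1+2|\beta|)(1+|u-\beta|)$, and the second because it is a decreasing function of $|u-\beta|$.
Thus
\[
\|\pi_{\la,\epsilon}\|_{\ub}=\sup_{u\in\R}\rho(u)\simeq\frac{(1+2|\beta|)^{\alpha}}{\half-\alpha}\simeq\frac{(1+|\beta|)^{\alpha}}{\half-\alpha}.
\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

The same matrix also gives the size of all the weighted norms.
Since $W_\mu$ is the conjugate of $W_1$ by $\operatorname{diag}(\mu,1)$, and the norm of a matrix dominates its entries,
\[
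|c\,\gamma(u)|\le\frac{\|W_\mu(u)\|_{\op}}{\max\{\mu,\mu^{-1}\}}\le\rho(u).
\]
When $|\beta|\ge1$, the last proof shows that $|c\,\gamma(u)|\simeq\sup\rho$ at one of the points $u=\pm\beta$.
In this range, therefore, $\|\pi_{\la,\epsilon,a,b}\|_{\ub}\simeq\max\{a/b,b/a\}^{1/2}\,\|\pi_{\la,\epsilon}\|_{\ub}$, uniformly in all the parameters.

\end{document}
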